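\documentclass[11pt,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed,hyperref}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\scri}{\mathcal{I}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ta}{\tilde{\mathbf{a}}}
\newcommand{\tb}{\tilde{\mathbf{b}}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\d}{\,\mathrm{d}}

\title[The asymptotic decay condition]{\large The asymptotic decay condition for semilinear wave systems\\ \small Sufficiency, necessity and an exception}
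\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kadar proposed that small data global existence for semilinear wave systems can be read off from the decay of the Picard iterates at null and timelike infinity, and he confirmed this for three families. We prove that his condition implies global existence in two and three space dimensions for every system whose non-linearities are sums of products of powers of $\phi$, $\partial\phi$ and $(\partial_t+\partial_r)\phi$. No symmetry is assumed, and borderline exponents are included. In dimensions $n\geq4$ this implication is false, but it holds in spherical symmetry for powers below $n/(n-2)$. For positive combinations of $|\phi_j|^c$ and $|\partial_t\phi_j|^c$ the condition is necessary in every dimension. It is not necessary in general: in $\R^{3+1}$, small radial solutions of $\Box\phi=|(\partial_t+\partial_r)\phi|^q$ are global for every $q>1$, and the predicted exponent $(1+\sqrt3)/2$ is instead the exact threshold for decay.
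\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Overview}
This paper is about small solutions of
\begin{equation}\label{system}
\Box\phi_i:=(\partial_t^2-\Delta)\phi_i=F_i,\qquad(\phi_i,\partial_t\phi_i)|_{t=t_0}=(f_i,g_i),\qquad i=1,\dots,d,
\end{equation}
in $\R^{n+1}$, $n\geq2$. We write
\[
r=|x|,\quad u=t-r,\quad v=t+r,\quad k=\tfrac{n-1}2,\quad\partial=(\partial_t,\nabla),\quad L=\partial_t+\partial_r.
\]
The data are supported in $\{r\leq R\}$ and $t_0=R+10$, so their domain of influence is $\{u\geq10\}$. Each $F_i$ is a finite sum of \emph{terms}
\begin{equation}\label{term}
\prod_\nu N_\nu(D_\nu\phi_{j_\nu}),\qquad D_\nu\in\{1,\partial,L\}.
\end{equation}
Here $N_\nu$ is either linear, and then $c_\nu=1$, or positively homogeneous of degree $c_\nu>1$ and $C^2$ away from the origin. The \emph{degree} $\sum_\nu c_\nu$ of every term exceeds $1$. Examples are real multiples of $|\phi_j|^c$, $|\partial_t\phi_j|^{c-1}\partial_t\phi_j$, $|\nabla\phi_j|^c$, $|L\phi_j|^c$, and their products.

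Kadar \cite{Kad} suggested a test for the stability of the zero solution. One runs the Picard iteration, records the decay of each iterate towards null infinity $\scri$ and timelike infinity $I^+$, and expects global solutions when these rates stop changing. He used the test to predict exponents and proved the predictions in examples. Our aim is to prove the general theorem and to find out when it has a converse.

We first make the test precise. A \emph{rate} is a pair $\ba=(a,l)\in\R\times[0,\infty)$, with \emph{power} $a$ and \emph{logarithmic exponent} $l$, and $\lambda^{\ba}=\lambda^a(1+\log\lambda)^l$ for $\lambda\geq1$. Rates are added componentwise and ordered lexicographically, and $a\in\R$ is identified with $(a,0)$. Put
\[
(a,l)\star(b,l')=\begin{cases}\max\{(a,l),(b,l')\}&a\neq b,\\(a,l+l'+1)&a=b.\end{cases}
\]
This product is associative and monotone. We also allow the rate $-\infty$, which is neutral for $\star$. A \emph{profile} is a pair of rates $(\ba,\bb)$. It stands for the behaviour
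\[
t^k\phi\approx W_{\ba,\bb}(u,v):=u^{\ba}(v/u)^{\bb},
\]
so $\ba$ is the growth rate of $t^k\phi$ at $I^+$ and $\bb$ is its growth rate at $\scri$.

The \emph{free profile} is $(h,0)$, where $h=-k$ for even $n$ and $h=-\infty$ for odd $n$. The derivative $\partial$ gains a factor $u^{-1}$ and $L$ gains $v^{-1}$, so we set $(\alpha_\nu,\beta_\nu)=(0,0),(1,0),(1,1)$ for $D_\nu=1,\partial,L$. If the fields in \eqref{term} have profiles $(\ba_\nu,\bb_\nu)$, then $uv^{k+1}$ times the term behaves like $W_{\ta,\tb}$, with the \emph{forcing rates}
\begin{equation}\label{forcing}
\ta=k+2+\sum_\nu c_\nu(\ba_\nu-k-\alpha_\nu),\qquad\tb=k+1+\sum_\nu c_\nu(\bb_\nu-k-\beta_\nu).
\end{equation}
We say that the term \emph{produces} the two profiles
\begin{equation}\label{rule}
(\ta\star\tb,\ \tb\star0)\qquad\text{and}\qquad(\ta\star\tb\star h,\ 0).
\end{equation}
The first is the rule of \cite[Table 1]{Kad}, with the logarithms described in \cite[\S2.1]{Kad}. The second accounts for the tail of the fundamental solution in even dimensions.

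\begin{definition}\label{adc}
Let $\mathcal P_i^0$ consist of the free profile. Let $\mathcal P_i^{m+1}$ consist of the free profile and of all profiles produced by the terms of $F_i$ from arbitrary choices $(\ba_\nu,\bb_\nu)\in\mathcal P^m_{j_\nu}$. These sets increase with $m$, and we call their elements the \emph{profiles of $\phi_i$}. The system satisfies the \emph{asymptotic decay condition} if, for every $i$, the largest $\ba$ and the largest $\bb$ occurring in $\mathcal P_i^m$ are independent of $m$ for large $m$. We then denote them by $\bA_i$ and $\bB_i$.
\end{definition}

This is \cite[Definition 1.1]{Kad}, with the rates of the iterates computed as in \cite[\S3]{Kad}. It depends only on the exponents and on the types of derivatives.

\subsection{The known cases}
The subject begins with John's exponent $1+\sqrt2$ for $\Box\phi=|\phi|^q$ in $\R^{3+1}$ \cite{Joh}. For two equations coupled through undifferentiated powers there is a critical curve \cite{DGM,AKT}. For two equations coupled through powers of time derivatives, the curve is known for radial data when $n=3$ \cite{KKS}. Dai, Liu and Wang \cite{DLW} recently treated radial data for $n\geq3$ and powers below $n/(n-2)$. Ikeda, Sobajima and Wakasa \cite{ISW} proved blow-up results for several two-component systems in all dimensions. When both kinds of terms are present, the critical curve may lie on the side of global existence \cite{HWY16,HY22}. A general criterion therefore has to keep track of logarithms.

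For the Strauss--Glassey system
\begin{equation}\label{sg}
\Box\phi_1=|\phi_2|^{q_1},\qquad\Box\phi_2=|\partial_t\phi_1|^{q_2}
\end{equation}
in $\R^{3+1}$, Hidano and Yokoyama \cite{HY16} found the branch $q_1>2$ of the critical curve, with existence for radial data. Radial existence above the branch $q_1<2$ is due to Dai, Fang and Wang \cite{DFW} for $q_2<3$ and to Kadar \cite{Kad}, who also proved blow-up strictly below this branch.

The stability theorem of \cite{Kad} has two further parts. One concerns $\Box\phi_i=\sum_ja_{ij}|\phi_j|^{c_{ij}}$ in $\R^{3+1}$, with all $c_{ij}>2$ and away from borderline cases. The other concerns radial solutions of
\begin{equation}\label{Leq}
\Box\phi=|L\phi|^q,
\end{equation}
where $L$ is denoted by $\partial_v$. It covers $n=3$ and $n\geq5$, with $(k+1)q(q-1)>1$ and $q<n/(n-2)$.\footnote{This is the upper bound in the theorem proved in \cite[\S5.1]{Kad}. The introduction of that paper prints $1+4/(n-2)$.}

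\subsection{The role of regularity}
Outside symmetry, pointwise bounds for $\partial\phi$ are usually obtained by commuting with two vector fields, which requires powers at least $2$. In a system, some powers can be close to $1$. The map $f\mapsto|f|^c$ still acts on $H^s\cap L^\infty$ for $s<c+\frac12$, and this range contains an $s>n/2$ for every $c>1$ exactly when $n\leq3$. A second difficulty is that $L\phi$ is discontinuous on the axis $r=0$ for general smooth $\phi$. We deal with it by using that $\Box$ is elliptic in the directions conormal to the axis.

\subsection{Main results}
A \emph{global solution} is a weak solution of \eqref{system} on $\{t\geq t_0\}$, supported in $\{u\geq10\}$, for which $\phi$, $\partial\phi$ and all $F_i$ are integrable on bounded sets. Smallness of the data may depend on $R$ and on the system.

\begin{main}[Stability results]\label{A}\leavevmode
\begin{enumerate}
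\item Let $n\in\{2,3\}$ and assume the asymptotic decay condition. If the data have sufficiently small size $\epsilon$ in $H^3\times H^2$, then \eqref{system} has a unique locally Lipschitz global solution, and
\begin{equation}\label{decay}
|\phi_i|+u|\partial\phi_i|+v|L\phi_i|\lesssim\epsilon\,v^{-k}u^{\bA_i}(v/u)^{\bB_i}.
\end{equation}
Here $\bA_i=-\infty$ stands for an arbitrary negative number.
\item Let $n\geq4$ and assume the asymptotic decay condition. If all terms are rotation invariant and have degree less than $n/(n-2)$, then radial data of sufficiently small size $\epsilon$ in $H^2\times H^1$ have a global solution. It satisfies \eqref{decay} for $r\geq t/2$.
\item Let $n=3$. For every $q>1$, smooth radial data that are sufficiently small in $C^2\times C^1$ have a unique locally Lipschitz global solution of \eqref{Leq}.
\end{enumerate}
\end{main}

\begin{main}[Instability results]\label{B}\leavevmode
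\begin{enumerate}
\item Let $n\geq2$, and let every term be a positive multiple of $|\phi_j|^c$ or $|\partial_t\phi_j|^c$ with $c>1$. If the asymptotic decay condition fails, then smooth data with $\int g_i\d x>0$ for all $i$ have no global solution.
\item If $1<q\leq(1+\sqrt3)/2$, then for every non-zero solution in Theorem \ref{A}(3) there is $\eta>0$ such that $\phi\geq\eta$ on $\{r\leq t/7\}$ for all large $t$. In particular $\norm{\nabla\phi(t)}_{L^2}^2\gtrsim t$.
\item For $n\geq4$ and $p>4(n+1)$, the system
\begin{equation}\label{rough}
\Box\phi_1=\Box\phi_2=0,\qquad\Box\phi_3=\phi_1^2|\phi_2|^{5/4},\qquad\Box\phi_4=|\partial_t\phi_3|^p
\end{equation}
satisfies the asymptotic decay condition, but there are smooth compactly supported data of which no non-zero multiple has a global solution.
\end{enumerate}
\end{main}

For $n\in\{2,3\}$, the systems in Theorem \ref{B}(1) are thus completely classified, for any number of equations and all exponents. Here are two explicit consequences.

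\begin{cor}\label{examples}\leavevmode
\begin{enumerate}
\item Let $q_c(2)=3/2$, and for $n\geq3$ let $q_c(n)$ be the positive root of $(k+1)q(q-1)=1$. Equation \eqref{Leq} has global solutions for all small data if $n\in\{2,3\}$ and $q>q_c(n)$. The same holds for small radial data if $n\geq4$ and $q_c(n)<q<n/(n-2)$.
\item For $n=3$ and $q_1,q_2>1$, the system \eqref{sg} has global solutions for all small data if and only if
\begin{equation}\label{sgcurve}
(\theta q_2-1)(q_1q_2-1)>q_2+2,\qquad\theta=\min(1,q_1-1).
\end{equation}
\end{enumerate}
\end{cor}

\begin{remark}[Comparison with \cite{Kad}]
For \eqref{Leq} with $n=3$, we remove the symmetry and the upper bound on $q$, and for radial data we remove the lower bound too. We also cover $n=2$ and $n=4$; the value $q_c(2)=3/2$ was predicted in \cite{Kad}. For $q_1<2$, \eqref{sgcurve} is the inequality of \cite{DFW,Kad}. We remove the symmetry and settle the curve itself. For systems of $d$ equations, we allow derivatives, products, powers below $2$ and borderline cases.
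\end{remark}

\begin{remark}[Failure of the heuristic]
Theorem \ref{A}(3) gives global solutions where the asymptotic decay condition fails, although the non-linearity is non-negative. The reason is that $L\phi\leq0$ once the initial pulse has passed, and $|L\phi|^q$ then acts as a damping. The growth of the iterates is real, but it saturates at a positive constant.
\end{remark}

\begin{remark}[What is not proved]
We do not decide global existence for \eqref{Leq} with $q\leq q_c(n)$ when the data are not radial or $n\neq3$. We do not claim that the bound $n/(n-2)$ in Theorem \ref{A}(2) is optimal.
\end{remark}

\subsubsection*{Notation and coordinates}
We write $A\lesssim B$ for $A\leq CB$, and $A\sim B$ for $A\lesssim B\lesssim A$. In Section \ref{sec:blow}, constants may depend on the solution. The power of a bold rate is denoted by the same letter in italics. The forward solution operator is $\Box^{-1}$. We put $\omega=x/r$, $\Lb=\partial_t-\partial_r$ and $S=t\partial_t+r\partial_r$, and $Z$ denotes $S$ or a generator of the Lorentz group.

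\subsubsection*{Outlook}
Section \ref{sec:rates} develops the algebra of rates, and Section \ref{sec:exp} derives Corollary \ref{examples}. Section \ref{sec:tech} shows that $\Box^{-1}$ obeys the rule \eqref{rule} without any loss. Theorem \ref{A} is proved in Section \ref{sec:global} and Theorem \ref{B} in Section \ref{sec:blow}.

\section{The algebra of asymptotics}\label{sec:rates}
\subsection{Generation of tails}
For real $h<0$ and $C\geq1$, define
\[
\mathcal K_CW(u,v)=\int_C^{u/C}\!\!\int_{Cu'}^{v/C}\min\big(1,(u/v')^h\big)W(u',v')\frac{\d v'}{v'}\frac{\d u'}{u'}.
\]
This operator will bound $\Box^{-1}$ from above and from below.

\begin{lemma}\label{tails}
For $1\leq u\leq v$ we have $\mathcal K_1W_{\ba,\bb}\lesssim W_{\ba\star\bb,\bb\star0}+W_{\ba\star\bb\star h,0}$. For any $C$, once $u$ and $v/u$ are large, $\mathcal K_CW_{\ba,\bb}$ is bounded below by a multiple of the same expression with all logarithmic exponents halved.
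\end{lemma}
\begin{proof}
For fixed $C_1,C_2\geq1$, splitting the integral at $\sqrt\lambda$ gives
\begin{equation}\label{conv}
\int_{C_1}^{\lambda/C_2}y^{\ba}(\lambda/y)^{\bb}\frac{\d y}y\sim\lambda^{\ba\star\bb}\qquad\text{for large }\lambda.
\end{equation}
Where $v'\geq u$, we have $(v'/u')^{\bb}\leq(u/u')^{\bb}(v'/u)^{\bb}$, and the reverse inequality holds if the logarithmic exponents on the right are halved. The integral then factorises, and \eqref{conv} gives $u^{\ba\star\bb}(v/u)^{\bb\star0}$. Where $v'\leq u$, integration in $u'$ gives $(v')^{\ba\star\bb}$, and integration in $v'$ then gives $u^{\ba\star\bb\star h}$.
\end{proof}

\subsection{A closed family of weights}
The single weight $W_{\bA_i,\bB_i}$ does not suffice for borderline systems. The two leading rates may come from different profiles, and combining them would create a spurious logarithm. We construct a finite family of weights instead.

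We use two observations. First, every logarithmic exponent in Definition \ref{adc} is a finite sum of products of the numbers $c_\nu\geq1$. Hence \emph{only finitely many logarithmic exponents lie below any given bound}.

Second, suppose that $n$ is odd and that the powers of all profiles are bounded above. Replace $h=-\infty$ by a large negative number. The powers $\tilde b$ are bounded below, because $b\geq0$ for every profile. So $h<\tilde b$, and $\tilde a<\tilde b$ whenever a factor uses the free profile. By induction, no profile changes except the free one. \emph{We may therefore take $h$ real whenever the powers are bounded above.}

\begin{lemma}\label{gap}
Suppose that the suprema $A_i$ and $B_i$ of the powers $a$ and $b$ over the profiles of $\phi_i$ are finite for all $i$. There is $\delta>0$ such that, for all profiles of $\phi_i$ and all forcing rates of $F_i$, each of
\[
A_i-a,\quad B_i-b,\quad A_i-\tilde a,\quad A_i-\tilde b,\quad B_i-\tilde b
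\]
lies in $\Gamma=\{0\}\cup[3\delta,\infty)$. In particular, the suprema are attained.
\end{lemma}
\begin{proof}
For a term of $F_i$, let $\hat a,\hat b$ be the values of \eqref{forcing} at $A_{j_\nu},B_{j_\nu}$. The finitely many numbers $A_i-\hat a$, $A_i-\hat b$, $B_i-\hat b$, $A_i-h$, $B_i$ are non-negative, so they lie in $\Gamma$ for small $\delta$. The set $\Gamma$ is closed under sums, minima and multiplication by $c_\nu$. The claim follows by induction from \eqref{rule} and identities such as $A_i-\tilde a=A_i-\hat a+\sum_\nu c_\nu(A_{j_\nu}-a_\nu)$.
\end{proof}

We compare profiles entry by entry.

\begin{lemma}\label{closed}
Assume the asymptotic decay condition. There are finite sets $\mathcal R_i$ of profiles, each at most $(\bA_i,\bB_i)$, with the following property. The free profile, and every profile produced by a term of $F_i$ from elements of the sets $\mathcal R_j$, is at most some element of $\mathcal R_i$.
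\end{lemma}
\begin{proof}
Round each profile of $\phi_i$ up to
\[
\big(\max(\ba,\bA_i-\delta),\ \max(\bb,\bB_i-2\delta)\big),
\]
and let $\mathcal R_i$ be the set of results. By Lemma \ref{gap}, an entry is unchanged only if its power is maximal. Its logarithmic exponent is then at most that of $\bA_i$ or $\bB_i$. So $\mathcal R_i$ is finite.

Fix a term of $F_i$ and profiles of its factors. Let $\ta,\tb$ be the forcing rates, and let $\ta',\tb'$ be those computed from the rounded profiles. The value of $\ta$ at the rates $\bA_{j_\nu}$ is at most $\bA_i$, and the value of $\tb$ at the rates $\bB_{j_\nu}$ is at most $\min(\bA_i,\bB_i)$. Since $c_\nu\geq1$, distinguishing whether rounding changes an input gives
\[
\ta'\leq\max(\ta,\bA_i-\delta),\qquad\tb'\leq\max\big(\tb,\min(\bA_i,\bB_i)-2\delta\big).
\]
The first entries produced from the rounded profiles are thus at most
\[
\max(\ta,\bA_i-\delta)\star\max(\tb,\bA_i-2\delta),
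\]
with or without a further factor $h$. A $\star$-product depends only on its factors of largest power. If one of the original factors has power $A_i$, the product therefore equals the original one. Otherwise all original factors have power at most $A_i-3\delta$, and the product equals $\bA_i-\delta$. In the same way, $\max(\tb,\bB_i-2\delta)\star0$ equals $\tb\star0$ or $\bB_i-2\delta$. So each profile produced from the rounded inputs is at most the rounding of the corresponding original profile.
\end{proof}

\subsection{Loops}
Suppose now that each term has a single factor. We regard a term of $F_i$ containing $\phi_j$ as an edge $j\to i$. Along a closed walk $\gamma$, compose the affine maps $a\mapsto\tilde a$ of \eqref{forcing}, and likewise the maps $b\mapsto\tilde b$. The compositions have slope greater than $1$, so they have unique fixed points $a_\gamma$ and $b_\gamma$.

\begin{lemma}\label{loops}
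Suppose that $\ba\leq a_\gamma$ and $\bb\leq b_\gamma$ whenever $\gamma$ is a closed walk of length at most $d$ based at $i$ and $(\ba,\bb)$ is a profile of $\phi_i$. Then the asymptotic decay condition holds.
\end{lemma}
\begin{proof}
Every profile ends a sequence $(\ba_m,\bb_m)$, $0\leq m\leq M$, produced from the free profile along a walk $i_0\to\dots\to i_M$. If $M\geq d$, two of the last $d+1$ vertices coincide, and the hypothesis applies there. Hence the powers are bounded above. We take $h$ real, and so negative that the hypothesis persists. By Lemma \ref{gap}, it remains to bound the logarithmic exponents of the rates of maximal power.

Suppose that $b_M=B_{i_M}$, and let $l_m$ be the logarithmic exponent of $\bb_m$. Call step $m$ \emph{inherited} if it uses the first profile in \eqref{rule} and $\tilde b_m=b_m$. Go back from $M$ as long as the steps are inherited. At each such step $b_{m-1}$ is maximal, since otherwise a maximal input would produce a power above $B_{i_m}$. Also $l_m\leq cl_{m-1}+1$. Within $d$ steps, one of two things happens.
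\begin{itemize}
\item We reach the start of the walk or a step that is not inherited. There $\bb_m=0$.
\item We meet a vertex $i_m$ twice. The closed walk $\gamma$ in between fixes $B_{i_m}$, so $b_m=b_\gamma$. The hypothesis then gives $l_m=0$.
\end{itemize}
In both cases $l_M$ is bounded.

If $a_M=A_{i_M}$, we argue in the same way, calling a step inherited if $\tilde a_m=a_m$. The only new contribution is a factor $\tb_m$ or $h$ of power $A_{i_m}$. If $\tilde b_m=A_{i_m}$, then $b_{m-1}$ is maximal, so the logarithmic exponent of $\tb_m$ is bounded by the previous paragraph. The logarithmic exponents of $\ba_m$ thus satisfy $l_m\leq cl_{m-1}+C$ at inherited steps and $l_m\leq C$ at a step that is not inherited. A repeated vertex again gives $l_m=0$.
\end{proof}

\section{Computing critical exponents}\label{sec:exp}
We check Definition \ref{adc} in the two cases of Corollary \ref{examples}. The corollary then follows from Theorems \ref{A} and \ref{B}.

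\subsection{The $L\phi$ non-linearity}
Let $\sigma=(k+1)(q-1)$. For \eqref{Leq}, every profile has $\bb=0$, so $\tb=-\sigma$. The largest rate at $I^+$ evolves by
\[
\ba\mapsto(1-\sigma+q\ba)\star(-\sigma)\star h.
\]
With $a=\max(-\sigma,h)$, this stabilises if $1-\sigma+qa<a$. In the case of equality the logarithms grow, and for the opposite inequality the powers grow. The condition is therefore $q\sigma>1$, together with $q>1+1/n$ if $n$ is even. This is $q>q_c(n)$.

\subsection{The Strauss--Glassey system}
For \eqref{sg} with $n=3$, the forcing rates of $F_1$ and $F_2$ are
\[
\big(3+q_1(\ba-1),\ 2+q_1(\bb-1)\big)\qquad\text{and}\qquad\big(3+q_2(\ba-2),\ 2+q_2(\bb-1)\big).
\]
Along $2\to1\to2$, the free profile gives first $\bb=(2-q_1)\star0$, and then a forcing rate $\tb=\mathbf m$ of power $m=2-\theta q_2$. One turn of this loop sends $\ba$ to at least
\[
(3+q_2-q_1q_2+q_1q_2\ba)\star\mathbf m.
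\]
So the rates cannot stabilise unless $3+q_2-q_1q_2+q_1q_2m<m$, which is \eqref{sgcurve}.

Assume \eqref{sgcurve}. We claim that one turn maps $(\mathbf m,\mathbf m\star0)$ to itself. If $m<0$, the rates at $\scri$ repeat. If $m\geq0$, then \eqref{sgcurve} forces $q_1>2$ and $q_1(q_2-1)>2$. The rate of $\phi_1$ at $\scri$ is then $0$ again, so the rates at $\scri$ repeat in this case too. At $I^+$, the forcing of $\phi_2$ has
\[
\tilde a\leq\max(3+q_2-q_1q_2+q_1q_2m,\ m+1-q_2)<m.
\]
This proves the claim. By monotonicity $(\mathbf m,\mathbf m\star0)$ is the largest profile of $\phi_2$, and it produces the largest profile of $\phi_1$.

\section{Technical lemmas}\label{sec:tech}
In this section $n\in\{2,3\}$. We fix $s$ with $\frac32<s<\frac{31}{20}$ and $s<c_\nu+\frac12$ for all non-linear factors.

\subsection{Rough powers}
Estimates of the following kind go back to Bourdaud and Meyer \cite{BM} and Kateb \cite{Kat}. Pineau and Taylor \cite{PT} applied them to evolution equations. We include a proof of the form that we need.

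\begin{lemma}\label{composition}
Let $N$ be positively homogeneous of degree $c>s-\frac12$ and $C^2$ away from $0$. For vector valued $f$,
\[
\norm{N(f)}_{H^s(\R)}\lesssim\norm f_{L^\infty}^{c-1}\norm f_{H^s(\R)}.
\]
The same holds on $\R^{n+1}$.
\end{lemma}
\begin{proof}
The second statement follows from the first, applied in each variable. Let $\norm f_{L^\infty}=1$ and $\theta=s-1$, and note that $f\in C^1$. Choose $\gamma$ with $\theta-\frac12<\gamma<\min(\theta,c-1)$. On the unit ball,
\[
|N'(\xi')-N'(\xi)|\lesssim\min\big(|\xi'-\xi|^\gamma,\ |\xi|^{\gamma-1}|\xi'-\xi|\big).
\]
We use the difference norm of $N'(f)f'$ in $H^\theta$. As $N'(f)$ is bounded, it suffices to estimate
\[
\iint|f'(x)|^2\,|N'(f(x+y))-N'(f(x))|^2\,|y|^{-1-2\theta}\d y\d x.
\]
Let $E=f(x+y)-f(x)-yf'(x)$. Where $|E|\geq|yf'(x)|$, the integrand is $O(|E|^2|y|^{-1-2s})$. By Plancherel's theorem, the integral of this is $O(\norm f_{H^s}^2)$. Elsewhere $|f(x+y)-f(x)|\leq2|yf'(x)|$, and the integral in $y$ is at most a multiple of
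\[
|f'|^2\int\min\big(|yf'|^{2\gamma},|f|^{2\gamma-2}|yf'|^2\big)|y|^{-1-2\theta}\d y\lesssim|f'|^{2+2\theta}|f|^{-\beta},\qquad\beta=2\theta-2\gamma\in(0,1).
\]
The last expression is bounded by the sum of the same expressions for the components, so we may take $f$ scalar. By the area formula, its integral is
\[
\int_{-1}^1|\xi|^{-\beta}\sum_{f(x)=\xi}|f'(x)|^{1+2\theta}\d\xi.
\]
Fix $\xi$. For each $x$ in the sum with $f'(x)\neq0$, let $\ell>0$ be minimal with $|f'(x+\ell)-f'(x)|=|f'(x)|/2$. Since $|f|\leq1$, it exists and $\ell\leq4/|f'(x)|$. The intervals $J_x=(x,x+\ell)$ are disjoint, because $f\neq\xi$ on them. Morrey's inequality gives
\[
|f'(x)|^{1+2\theta}\lesssim\ell^{1-2\theta}|f'(x+\ell)-f'(x)|^2\lesssim\iint_{J_x\times J_x}\frac{|f'(y)-f'(y')|^2}{|y-y'|^{1+2\theta}}\d y\d y'.
\]
Hence the sum is $O(\norm f_{H^s}^2)$ uniformly in $\xi$, and $\beta<1$ finishes the proof.
\end{proof}

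\subsection{Cells and norms}
Write $t=e^\tau\cosh\rho$ and $r=e^\tau\sinh\rho$, so that $u=e^{\tau-\rho}$ and $v=e^{\tau+\rho}$. A \emph{cell} is a set
\[
Q=\{|\tau-j-l|<\tfrac34,\ |\rho-l|<\tfrac34\},\qquad j,l\in\mathbb Z,\quad l\geq0.
\]
On it, $u\sim U:=e^j$ and $v\sim V:=e^{j+2l}$. The cell is \emph{axial} if $l=0$. Dilation identifies every axial cell with one fixed domain in $\R^{n+1}$. The coordinates $(\tau,\rho,\omega)$ identify every other cell with the product of a fixed square and $\mathbb S^{n-1}$. \emph{All norms on cells are taken in these fixed models.} We have $S=\partial_\tau$, and the boosts are $\omega_j\partial_\rho+\coth\rho\,(\nabla_\omega)_j$. Therefore
\[
\norm f_{H^m(Q)}\sim\sum_{|I|\leq m}\norm{Z^If}_{L^2(Q)}
\]
for integers $m\geq0$, uniformly in $Q$. Fix a uniformly smooth partition of unity $\chi_Q\in C_c^\infty(Q)$.

Let $X=H^s\cap L^\infty$. On non-axial cells let $Y=X$, and on axial cells let
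\[
Y=H^s_tL^2_x\cap H^{9/10}\cap L^\infty\supset X.
\]
We measure fields and sources by
\[
\norm\phi_Q=V^k\norm{(\phi,S\phi,U\partial\phi)}_{X(Q)},\qquad\norm F_Q^*=UV^{k+1}\norm{\chi_QF}_Y.
\]

\begin{lemma}[Non-linear estimate]\label{nonlinear}
For a term $F$ of the form \eqref{term},
\[
\norm F_Q^*\lesssim UV^{k+1}\prod_\nu\Big(V^{-k}U^{-\alpha_\nu}(V/U)^{-\beta_\nu}\norm{\phi_{j_\nu}}_Q\Big)^{c_\nu}.
\]
\end{lemma}
\begin{proof}
The space $Y$ is an algebra, and $\norm{N_\nu(f)}_Y\lesssim\norm f_Y^{c_\nu}$. For the $H^s$ norms this is Lemma \ref{composition}, and for $H^{9/10}$ it holds because $N_\nu$ is locally Lipschitz. Multiplication by $\omega$ is bounded on $Y$. On axial cells this follows from Hardy's inequality in $H^{9/10}(\R^n)$, since
\[
\int|\omega(x)-\omega(x')|^2|x-x'|^{-n-9/5}\d x'=C|x|^{-9/5}\qquad\text{and}\qquad\tfrac9{10}<\tfrac n2.
\]
Finally $vL=2S-u(\partial_t-\omega\cdot\nabla)$. Hence, after multiplication by a cut-off equal to $1$ on the support of $\chi_Q$, the $Y$ norm of $D_\nu\phi_{j_\nu}$ is bounded by the bracket in the statement.
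\end{proof}

\subsection{The linear estimate}
We pass to the wave equation on hyperbolic space $\mathbb H^n$, as in Tataru \cite{Tat}. The resulting energy is that of the multiplier $S$, and a similar multiplier is used in \cite{DLW}.

\begin{lemma}[Linear estimate]\label{linear}
Let $Q,Q'$ be cells and $\phi=\Box^{-1}(\chi_{Q'}F)$. Then $\phi=0$ on $Q$ unless $U'\lesssim U$ and $V'\lesssim V$, and
\[
\norm\phi_Q\lesssim\min\big(1,(U/V')^h\big)\norm F^*_{Q'}.
\]
For odd $n$, $h$ may be any negative number. Moreover, for fixed $Q'$ the Cauchy data of $\phi$ at $t=t_0$ are $O(\norm F_{Q'}^*)$ in $H^{s+1}\times H^s$.
\end{lemma}
\begin{proof}
The support statement holds because $u$ and $v$ do not decrease along future directed causal curves. We write $F$ for $\chi_{Q'}F$ and put $\mathsf m=U'(V')^{k+1}\norm F_{L^2(Q')}$. For later use, we note that Steps 1 and 2 apply in every dimension if $F$ is radial.

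\emph{Step 1: the region $U\gg V'$.} For odd $n$, Huygens' principle gives $\phi=0$ on $Q$. For even $n$, the fundamental solution is a multiple of $\Xi^{-k}$, where
\[
\Xi=(t-t')^2-|x-x'|^2=uv-2(tt'-x\cdot x')+u'v'\sim UV.
\]
We have $|Z^I\Xi|+U|Z^I\partial\Xi|\lesssim UV$, and $Q'$ has volume $\sim U'(V')^n$. Hence
\[
V^k|Z^I(\phi,S\phi,U\partial\phi)|\lesssim U^{-k}\iint|F|\d x\d t\lesssim(V'/U)^k\,\mathsf m.
\]
It remains to prove $\norm\phi_Q\lesssim\norm F_{Q'}^*$ for all $Q$.

\emph{Step 2: an $L^2$ bound.} We claim that on every slice $Q_\tau$ of $Q$ with constant $\tau$,
\begin{equation}\label{L2}
V^k\norm{(\phi,S\phi,U\partial\phi)}_{L^2(Q_\tau)}\lesssim\mathsf m.
\end{equation}
We have $\Box=e^{-2\tau}(\partial_\tau^2+2k\partial_\tau-\Delta_{\mathbb H})$. So $\psi=t^k\phi$ solves
\[
\partial_\tau^2\psi-\cosh^{2k}\!\rho\ \mathrm{div}_{\mathbb H}\big(\cosh^{-2k}\!\rho\,\nabla_{\mathbb H}\psi\big)+\frac{k(k+1)}{\cosh^2\rho}\psi=G:=uv\,t^kF.
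\]
Multiply by $\partial_\tau\psi$ and integrate against $\tanh^{2k}\!\rho\d\rho\d\omega$. For this measure we obtain
\[
\sup_\tau\norm{(\partial_\tau\psi,\nabla_{\mathbb H}\psi,\psi/\cosh\rho)}_{L^2}\lesssim\int\norm G_{L^2}\d\tau\lesssim\mathsf m.
\]
Now $u\Lb=\partial_\tau-\partial_\rho$, $vL=\partial_\tau+\partial_\rho$ and $|\nabla_{\mathbb H}\psi|^2=|\partial_\rho\psi|^2+uv|\slashed\nabla\psi|^2$, where $\slashed\nabla=r^{-1}\nabla_\omega$. So \eqref{L2} follows once $\psi$ itself is bounded on non-axial slices.

For radial $F$, there is the classical formula (see \cite{CT})
\[
r^k\phi(t,r)=\iint_{t'<t}\kappa(\mu)(r')^kF(t',r')\d r'\d t',\qquad\mu=\frac{r^2+r'^2-(t-t')^2}{2rr'}.
\]
In terms of Legendre functions, $\kappa=0$ for $\mu>1$, $\kappa=\frac12\mathrm P_{k-1}(\mu)$ for $|\mu|<1$, and $\kappa=\pi^{-1}\sin(\pi k)\mathrm Q_{k-1}(-\mu)$ for $\mu<-1$. In particular $|\kappa|\lesssim1+\log_+(1/|1+\mu|)$. Since
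\[
|1+\mu|=\frac{|v'-u|(t-t'+r+r')}{2rr'}\geq\tfrac12\big|1-ue^{-\tau'-\rho'}\big|,
\]
the kernel is uniformly bounded in $L^2(\d\tau'\d\rho')$ on unit squares. As $\d r\d t=uv\d\tau\d\rho$, the Cauchy--Schwarz inequality gives $r^k|\phi|\lesssim\mathsf m$. For general $F$ and $n\leq3$, the fundamental solution is positive. Minkowski's inequality on the rotation group then gives $\norm\phi_{L^2_\omega}\leq\Box^{-1}\norm F_{L^2_\omega}$, and the radial bound applies. This proves \eqref{L2}.

\emph{Step 3: sources in $H^s$.} The commutator $[Z,\Box]$ is a multiple of $\Box$, $[Z,S]=0$, and $[Z,\partial]$ is a combination of the $\partial$. Applying \eqref{L2} to $Z^I\phi$ gives
\[
V^k\norm{(\phi,S\phi,U\partial\phi)}_{H^m(\mathcal O)}\lesssim U'(V')^{k+1}\norm F_{H^m},\qquad\mathcal O\in\{Q,Q_\tau\},
\]
for $m=0,1,2$. By interpolation it holds for $m=s$. As $s>n/2$, we have $H^s(Q_\tau)\subset L^\infty$. The claim on the Cauchy data is the usual energy estimate. This proves the lemma for sources in $H^s$, and in particular for non-axial $Q'$.

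\emph{Step 4: axial sources.} Rescale so that $U'=V'=1$ and $\norm F_Y=1$. Let $(\lambda,\xi)$ be dual to $(t,x)$. Take a symbol $\Pi$ of order $0$ that is supported in $\{|\xi|\geq2\langle\lambda\rangle\}$ and equals $1$ on $\{|\xi|\geq3\langle\lambda\rangle\}$. Define $w$ by $\hat w=\Pi\hat F/(|\xi|^2-\lambda^2)$, so that $\Box w=\Pi F$.

Then $w\in H^{29/10}\subset H^{s+1}$. Also $w,\partial w\in L^\infty$, because symbols of negative order have integrable kernels. Let $\chi$ be a cut-off to a small neighbourhood of $Q'$, equal to $1$ on $Q'$. Then
\[
\phi=\chi w+\Box^{-1}\big(\chi(1-\Pi)F-[\Box,\chi]w\big).
\]
The new source is bounded in $H^s$, since $F\in H^s_tL^2_x$. It is supported in the cells next to $Q'$, so Step 3 applies to it. The term $\chi w$ satisfies the required bound directly. Finally, as $s-1>\frac12$,
\[
\sup_t\norm{(w,\partial_tw)}_{H^{s+1}\times H^s}\lesssim\norm{\langle\xi\rangle^{s-1}\langle\lambda\rangle^{s-1}\hat F}_{L^2}\lesssim\norm{(\langle\xi\rangle^{9/10}+\langle\lambda\rangle^s)\hat F}_{L^2}\lesssim1.
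\]
Here we used $(s-1)(\frac{10}9+\frac1s)\leq1$.
\end{proof}

\section{Global existence}\label{sec:global}
\subsection{Dimensions two and three}\label{sec:low}
\begin{proof}[Proof of Theorem \ref{A}(1)]
Let $W_i=\sum_{(\ba,\bb)\in\mathcal R_i}W_{\ba,\bb}$, with $\mathcal R_i$ from Lemma \ref{closed}. For $\phi$ supported in $\Omega=\{t\geq t_0-2,\ r\leq R+|t-t_0|\}$, put
\[
\norm\phi=\max_i\sup_Q\frac{\norm{\phi_i}_Q}{W_i(U,V)}.
\]
As $u\geq6$ on $\Omega$, only cells with $U\geq1$ occur.

Let $\chi_0(t)$ be smooth, equal to $0$ for $t\leq t_0-1$ and to $1$ for $t\geq t_0$, and let $\chi_1(t)=\chi_0(t+1)$. Given $\phi$, let $w$ solve $\Box w=\chi_0F(\phi)$ on $\R^{n+1}$ with data $(f,g)$ at $t_0$. Set $\mathcal T\phi=\chi_1w$, which is again supported in $\Omega$. We have $w=\Box^{-1}(\chi_0F)+w_0$ with a free wave $w_0$, and so
\[
\mathcal T\phi=\Box^{-1}(\chi_0F)+\Box^{-1}([\Box,\chi_1]w_0).
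\]

\emph{Boundedness.} Suppose $\norm\phi\leq1$, and let $c_*>1$ be the least degree of a term. By Lemma \ref{nonlinear},
\[
\norm{\chi_0F_i}_Q^*\lesssim\norm\phi^{c_*}\sum W_{\ta,\tb}(U,V).
\]
The finite sum runs over the forcing rates of $F_i$ computed from the sets $\mathcal R_j$. We sum Lemma \ref{linear} over $Q'$. The weights change by bounded factors between neighbouring cells, so the sum is bounded by an integral:
\[
\norm{\Box^{-1}(\chi_0F_i)}_Q\lesssim\norm\phi^{c_*}\sum\mathcal K_1W_{\ta,\tb}(CU,C^2V)\lesssim\norm\phi^{c_*}W_i(U,V).
\]
The last step uses Lemmas \ref{tails} and \ref{closed}.

Only finitely many cells meet $\Omega\cap\{t\leq t_0\}$. By Lemma \ref{linear}, the data of $w_0$ are therefore $O(\epsilon+\norm\phi^{c_*})$ in $H^{s+1}\times H^s$. The source $[\Box,\chi_1]w_0=[\Box,\chi_1]w$ has this size in $H^s$ and is supported in these cells. Its contribution is thus $O((\epsilon+\norm\phi^{c_*})U^h)$, and $U^h\lesssim W_i$. Altogether,
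\[
\norm{\mathcal T\phi}\leq C(\epsilon+\norm\phi^{c_*}).
\]
For small $\epsilon$, all iterates $\mathcal T^m0$ have norm at most $2C\epsilon$.

\emph{Convergence.} On bounded time intervals, the iterates are uniformly Lipschitz. The non-linearity is Lipschitz in $(\phi,\partial\phi)$ on bounded sets, uniformly in $x$. The energy inequality and Gronwall's lemma give convergence in the energy norm, locally in time. The same argument gives uniqueness. The limit solves \eqref{system} for $t\geq t_0$. It inherits the pointwise bounds of the iterates, and these give \eqref{decay} because $W_i\lesssim W_{\bA_i,\bB_i}$.
\end{proof}

\subsection{Spherical symmetry in higher dimensions}
We use the Morawetz estimate of \cite[Lemma 3.2]{HWY12} in the following local form. Let $n\geq3$ and $0<\sigma<\frac12$. On a bounded time interval, let $w$ be supported in a fixed ball and have zero Cauchy data at some time. Then
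\begin{equation}\label{morawetz}
\norm{(w,\partial w)}_{L^\infty_tL^2_x}+\norm{r^{-\sigma}(w,\partial w)}_{L^2_{t,x}}\lesssim\norm{r^\sigma\Box w}_{L^2_{t,x}}.
\end{equation}
As in \cite{HWY12}, we combine it with $\norm{r^{n/2-1}f}_{L^\infty}\lesssim\norm{\nabla f}_{L^2}$ for radial $f$.

\begin{proof}[Proof of Theorem \ref{A}(2)]
All degrees are less than $2$, so each term has one factor. Choose $\sigma'<\sigma<\frac12$ with $(c-1)(\frac n2-1)\leq2\sigma'$ for all degrees $c$. We repeat Section \ref{sec:low} with $s=1$. On non-axial cells we keep $X=Y=H^1\cap L^\infty$, and on axial cells we use
\[
\norm f_X=\norm{r^{-\sigma}(f,\partial f)}_{L^2}+\norm{r^{n/2-1}f}_{L^\infty},\qquad\norm F_Y=\norm{r^\sigma(F,\partial F)}_{L^2}.
\]
Lemma \ref{nonlinear} follows from the chain rule, as $|\partial L\phi|\lesssim|\partial^2\phi|$ for radial $\phi$.

We check Lemma \ref{linear}. For a radial source in $H^1$, Steps 1 to 3 give the bounds in $H^1(Q)$ and $H^1(Q_\tau)$. If $Q$ is not axial, the one-dimensional Sobolev inequality gives the $L^\infty$ bound. If $Q$ is axial, let $\chi$ be a cut-off to a neighbourhood of $Q$. The $H^1$ bounds on the neighbouring cells control $\Box(\chi\phi)$ in $H^1$. The $X$ bound follows from \eqref{morawetz} for $\chi\phi$ and $\partial(\chi\phi)$, and from the radial Sobolev inequality.

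For a source $F\in Y$ on an axial cell, rescale, and let $\chi(t)$ equal $1$ until the cell ends and vanish one unit later. Then $\phi=\chi\phi-\Box^{-1}([\Box,\chi]\phi)$. By \eqref{morawetz} for $\phi$ and $\partial\phi$, the first part satisfies all the required bounds, including the one on Cauchy data. By the same estimate, the second part has a source bounded in $H^1$, supported in boundedly many cells near $Q'$. This proves Lemma \ref{linear}, so the iterates are bounded as before.

On bounded sets, two iterates with difference $w$ have non-linearities that differ by $O(r^{-2\sigma'}|(w,\partial w)|)$. Also $r^{\sigma-2\sigma'}\leq\eta r^{-\sigma}+C_\eta$ there, for any $\eta>0$. Let $e_m(T)$ be the square of the left side of \eqref{morawetz} on $|t-t_0|\leq T$, for the difference of the iterates $m$ and $m+1$. For bounded $T$ we obtain
\[
e_{m+1}(T)\leq\tfrac12e_m(T)+C\int_0^Te_m(T')\d T'.
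\]
Hence $e_m\to0$ geometrically, and the iterates converge to a global solution with the stated bounds.
\end{proof}

\subsection{The $L\phi$ non-linearity for all powers}\label{sec:L}
For a radial solution of \eqref{Leq} in $\R^{3+1}$, put
\[
\Psi=r\phi,\qquad H=L\Psi,\qquad\Theta=-LH,\qquad z=-L\phi.
\]
Working with $H$, of which $\phi$ is the mean along outgoing rays, follows Christodoulou \cite{Chr}. The equation and the definitions give
\begin{equation}\label{Heq}
\Lb H=r|z|^q,\qquad rz=\phi-H,\qquad L(r^2z)=r\Theta.
\end{equation}
We apply $L$ to the first identity and use $rLz=\Theta-2z$. This gives
\begin{equation}\label{Theta}
\Lb\Theta=(2q-1)|z|^q-q|z|^{q-2}z\,\Theta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}(3)]
Extend $\Psi$ to an odd function of $r$. Its $W^{2,\infty}$ norm controls $\partial\phi$ and $r\partial^2\phi$. So the Lipschitz norm of $r|z|^q$ is $O(\norm z_{L^\infty}^{q-1}\norm\Psi_{W^{2,\infty}})$. By d'Alembert's formula, the Picard iterates for $\Psi$ are bounded in $W^{2,\infty}$ for a short time, and they converge in the energy norm. By Gronwall's lemma, the solution continues as long as $z$ stays bounded. The function $\Theta$ is bounded, and \eqref{Theta} holds along almost every incoming ray.

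Fix a time $T$ in the interval of existence. Let $\epsilon$ be the size of the data, and let $y(u)$ be the essential supremum of $|\Theta|$ on $\{t\leq T,\ t-r\leq u\}$. Put $R_1=t_0+R$.

\emph{The region $u\leq R_1$.} Initially $|z|+|\Theta|\lesssim\epsilon$. Integrating $L(r^2z)=r\Theta$ from the initial surface or from the axis gives $|z|\lesssim\epsilon+y(u)$. Then \eqref{Theta} gives $y(u)\lesssim\epsilon+\int_0^u(\epsilon+y)^q\d u'$. For small $\epsilon$ it follows that $y(R_1)\lesssim\epsilon$.

\emph{The region $u\geq R_1$.} Incoming rays with $v\geq R_1$ start outside the support of the data, where $H=\Theta=0$. Equation \eqref{Theta} is linear in $\Theta$ with a non-negative source, so $\Theta\geq0$ on these rays. Similarly $H\geq0$. An outgoing ray with $u\geq R_1$ starts on the axis and lies in $\{v\geq R_1\}$. Hence
\begin{equation}\label{signs}
H\geq0,\qquad\Theta\geq0,\qquad0\leq z=r^{-2}\int_0^rr'\Theta\d r'\leq\tfrac12y(\infty)\qquad\text{for }u\geq R_1.
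\end{equation}
In this region, \eqref{Theta} therefore gives
\[
\Lb\Theta\leq qz^{q-1}\Big(\big(1-\tfrac1{2q}\big)y(\infty)-\Theta\Big).
\]
Every incoming ray enters the region through $u=R_1$. So $y(\infty)\leq\max\big(y(R_1),(1-\frac1{2q})y(\infty)\big)$, and thus $y(\infty)=y(R_1)$. We conclude that $|z|\lesssim\epsilon$ independently of $T$, so the solution is global.
\end{proof}

\section{Blow-up and failure of decay}\label{sec:blow}
\subsection{Necessity of the asymptotic decay condition}
Suppose that a system and data as in Theorem \ref{B}(1) have a global solution. We verify the hypothesis of Lemma \ref{loops} by comparing an upper bound with a lower bound.

A bar denotes the spherical mean, and $\Psi_i=r^k\bar\phi_i$. For an edge $j\to i$ given by $|D\phi_j|^c$, let $\alpha=0$ if $D=1$ and $\alpha=1$ if $D=\partial_t$. In the coordinates $(u,r)$ we have $\partial_t=\partial_u$, and Jensen's inequality gives
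\begin{equation}\label{mean}
\Big(2\partial_u\partial_r-\partial_r^2+\frac{k(k-1)}{r^2}\Big)\Psi_i=r^k\bar F_i\gtrsim r^{k-kc}|D\Psi_j|^c.
\end{equation}

The upper bound uses the test function method of Mitidieri and Pohozaev \cite{MP}, on rectangles adapted to the light cone.

\begin{lemma}[Upper bound]\label{upper}
If $\gamma$ is a closed walk based at $i$, then for $1\leq U\leq V$ and $V\geq4t_0$,
\[
\frac1{UV}\int_V^{2V}\!\!\int_0^{2U}|\Psi_i|\d u\d r\lesssim U^{a_\gamma}(V/U)^{b_\gamma}.
\]
\end{lemma}
\begin{proof}
Let $\chi=\zeta_0(u/U)\zeta_1(r/V)$, with smooth $0\leq\zeta_0,\zeta_1\leq1$. We take $\zeta_0$ non-increasing, equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. We take $\zeta_1$ supported in $(\frac12,3)$ and equal to $1$ on $[1,2]$. Fix an integer $m$ with $(m-2)c\geq m$ for all degrees $c$, and put
\[
I_j=\frac1{UV}\iint|\Psi_j|\chi^{m-2}\d u\d r<\infty.
\]
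Since $\Psi_j=0$ for $u<10$ and $\chi$ is non-increasing in $u$,
\[
\int|\Psi_j|\chi^{m-2}\d u\leq3U\int|\partial_u\Psi_j|\chi^{m-2}\d u.
\]
For either choice of $D$, H\"older's inequality thus gives $I_j^c\lesssim(UV)^{-1}U^{c\alpha}\iint|D\Psi_j|^c\chi^m$. The operator in \eqref{mean} maps $\chi^m$ to $O(\chi^{m-2}/(UV))$. Testing \eqref{mean} with $\chi^m$ therefore gives
\[
U^{k+2-c(k+\alpha)}(V/U)^{k+1-ck}I_j^c\lesssim I_i.
\]
These exponents are the constant terms of the affine maps \eqref{forcing}. Going once around $\gamma$, we find that $J=I_iU^{-a_\gamma}(V/U)^{-b_\gamma}$ satisfies $J^{c_\gamma}\lesssim J$, where $c_\gamma>1$ is the product of the degrees. Hence $J\lesssim1$.
\end{proof}

For the lower bound we integrate over hyperplanes, as Yordanov and Zhang \cite{YZ} did for the critical Strauss equation. We now use the coordinates $(t,u)$. For $0<u\leq t/2$, let
\[
M_i(t,u)=u^{-k}\int_{\{x_1=t-u\}}\bar\phi_i(t,x)\d x_2\cdots\d x_n.
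\]
The integral of a radial function over $\{x_1=y\}$ has the density $Cr(r^2-y^2)^{k-1}\d r$ on $r>y$. Therefore
\begin{equation}\label{abel}
|M_i(t,u)|\lesssim u^{-k}\int_0^u|\Psi_i(t,u')|(u-u')^{k-1}\d u'=\int_0^1|\Psi_i(t,\lambda u)|(1-\lambda)^{k-1}\d\lambda.
\end{equation}
For a rate $\ba=(a,l)$, write $\ba[\eta]=(a,\eta l)$.

\begin{lemma}[Lower bound]\label{lower}
Let $(\ba,\bb)$ be a profile of $\phi_i$, computed with $h=-k$ whatever the parity of $n$. There is $\eta\in(0,1]$ such that $M_i(t,u)\gtrsim W_{\ba[\eta],\bb[\eta]}(u,t)$ whenever $u$ and $t/u$ are large.
\end{lemma}
\begin{proof}
The integral of $\bar\phi_i$ over $\{x_1=y\}$ solves a one-dimensional wave equation. For $t_0+R\leq u\leq t/2$, d'Alembert's formula and $F_i\geq0$ give
\[
u^kM_i(t,u)\geq\frac12\int g_i\d x+\frac12\int_{t_0}^{t-u}\!\!\int_{\{x_1\geq t'-u\}}\bar F_i(t',x)\d x\d t'.
\]
For $0\leq u'\leq\frac12\min(u,t')$, the half-space contains a fraction $\gtrsim\min(1,u/t')^k$ of the sphere of radius $t'-u'$. Hence
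\begin{equation}\label{duhamel}
M_i(t,u)\gtrsim u^{-k}+\int_{t_0}^{t-u}\min(1,t'/u)^k\int_0^{\min(u,t')/2}(t')^k\bar F_i\d u'\d t'.
\end{equation}
The first term proves the lemma for the free profile.

Consider an edge $j\to i$, and let $V\geq2t_0$ and $U\leq V/4$. We claim that
\[
\int_V^{2V}\!\!\int_0^U|u^{-\alpha}M_j|^c\d u\d t\lesssim\int_V^{2V}\!\!\int_0^U|u^{-\alpha}\Psi_j|^c\d u\d t\lesssim\int_{V/2}^{3V}\!\int_0^U|D\Psi_j|^c\d u\d t.
\]
The first step is Minkowski's inequality in \eqref{abel}, as $\lambda^{\alpha-1/c}(1-\lambda)^{k-1}$ is integrable. The second is trivial for $\alpha=0$. For $\alpha=1$ it is Hardy's inequality on the segments $0<u<U$ with fixed $r\in[V-U,2V]$.

We insert this and \eqref{mean} into \eqref{duhamel}, with $U=\min(u/2,V/4)$, and sum over dyadic $V\in[2t_0,t/6]$. For large $C$ and with $h=-k$, we obtain
\[
M_i(t,u)\gtrsim\mathcal K_CG(u,t),\qquad G(u',t')=(u')^{1-c\alpha}(t')^{k+1-kc}|M_j(t',u')|^c.
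\]
If the lemma holds for a profile of $\phi_j$, then $G\gtrsim W_{\ta[\eta],\tb[\eta]}$ on the domain of integration, after increasing $C$. We have $\ba[\eta]\star\bb[\eta]\geq(\ba\star\bb)[\eta]$ for all rates. So Lemma \ref{tails} gives the claim for both profiles \eqref{rule}, with $\eta/2$ in place of $\eta$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1)]
By \eqref{abel}, $\int_U^{2U}|M_i|\d u\lesssim\int_0^{2U}|\Psi_i|\d u$ at each time $t\geq4U$. We integrate over $\frac32V\leq t\leq2V$ and apply Lemmas \ref{upper} and \ref{lower}. For a closed walk $\gamma$ based at $i$ and a profile of $\phi_i$, this gives
\[
U^{\ba[\eta]}(V/U)^{\bb[\eta]}\lesssim U^{a_\gamma}(V/U)^{b_\gamma}
\]
whenever $U$ and $V/U$ are large. Let each of these tend to infinity while the other is fixed. Since $\eta>0$, we get $\ba\leq a_\gamma$ and $\bb\leq b_\gamma$. For odd $n$, the profiles computed with $h=-\infty$ are no larger, so they satisfy the same bounds. By Lemma \ref{loops}, the existence of a global solution implies the asymptotic decay condition.
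\end{proof}

\subsection{Saturation for the $L\phi$ non-linearity}
We return to Section \ref{sec:L} and use the coordinates $(u,r)$ in $\{u\geq R_1\}$. By \eqref{Heq} and \eqref{signs}, $H$ is non-negative and non-increasing in $r$, and $\phi=r^{-1}\int_0^rH\geq H$. Along an incoming ray, $v=u+2r$ is constant and $\mathrm dH/\mathrm du=\frac12rz^q\geq0$.

\begin{lemma}\label{spread}
There is a constant $C_q$ with the following property. If $u_0\geq R_1$, $H(u_0,\varrho)\geq\Lambda>0$ and $\delta:=C_q(\Lambda^{q-1}\varrho^{2-q})^{-1/q}<1$, then $H(u_0+\varrho,2\varrho)\geq(1-\delta)\Lambda$.
\end{lemma}
\begin{proof}
Suppose not. Let $v_m=u_0+m\varrho$, and consider the rectangle $u_0\leq u\leq u_0+\varrho$, $v_2\leq v\leq v_7$. On it, $r\sim\varrho$. By the monotonicity of $H$, we have $H\geq\Lambda$ at $v=v_2$ and $H<(1-\delta)\Lambda$ for $v_5\leq v\leq v_7$.

For fixed $u$, let $J$ be the interval of radii in the rectangle on which $H<\Lambda$. At its left end, $\phi\geq\Lambda$. Either $\phi$ drops below $(1-\delta/2)\Lambda$ on $J$, or $z=(\phi-H)/r\geq\delta\Lambda/(2r)$ for $v_5\leq v\leq v_7$. In both cases $\int_Jz\d r\gtrsim\delta\Lambda$. By H\"older's inequality,
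\[
\frac{\mathrm d}{\mathrm du}\int_{v_2}^{v_7}\min(H,\Lambda)\d v=\int_Jrz^q\d r\gtrsim\varrho^{2-q}(\delta\Lambda)^q=C_q^q\Lambda
\]
for almost every $u$, with a constant depending only on $q$. The integral on the left stays between $0$ and $5\varrho\Lambda$. Integrating over the interval of length $\varrho$ gives a contradiction for large $C_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
The assumption on $q$ says $2q(q-1)\leq1$. Equivalently, $(2-q)/(q-1)\geq2q-1$.

First, $H$ does not vanish identically on $\{u>R_1\}$. Otherwise \eqref{Heq} gives $z=H=0$, and hence $\phi=0$, on $\{v>R_1\}$. By uniqueness backwards in time, the solution would be zero.

Next we show that $H^{q-1}r^{2-q}$ is unbounded on $\{u\geq R_1\}$. If it is bounded, then $H\leq Kr^{1-2q}$ for $r\geq1$. Consequently
\[
r^2z=\Psi-rH\longrightarrow P(u):=\int_0^\infty H(u,r)\d r\qquad\text{as }r\to\infty.
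\]
Integrating along incoming rays and using Fatou's lemma, we get
\begin{equation}\label{fatou}
K\geq\liminf_{r\to\infty}r^{2q-1}H(u,r)\geq\frac12\int_{R_1}^uP(u')^q\d u'.
\end{equation}
The right side is positive for some $u$. By monotonicity along incoming rays, $H\gtrsim v^{1-2q}$ for all large $u$, and so $P(u)\gtrsim u^{2-2q}$. Since $2q(q-1)\leq1$, the integral in \eqref{fatou} diverges as $u\to\infty$. This is a contradiction.

We can thus choose $(u_0,\varrho)$ and $\Lambda=H(u_0,\varrho)$ with $\Lambda^{q-1}\varrho^{2-q}$ as large as we like. Apply Lemma \ref{spread} repeatedly, at $\varrho_m=2^m\varrho$ and $u_m=u_0+(2^m-1)\varrho$. While the level stays above $\Lambda/2$, the losses satisfy
\[
\delta_m\lesssim(\Lambda^{q-1}\varrho^{2-q})^{-1/q}\,2^{-m(2-q)/q}.
\]
As $q<2$, we can make their sum less than $\frac12$. Hence $H(u_m,\varrho_m)\geq\Lambda/2$ for all $m$. By monotonicity, $\phi\geq H\geq\Lambda/2$ for $u_m\leq u\leq u_{m+1}$ and $r\leq\varrho_m/2$. For large $m$ we have $u_{m+1}\leq3\varrho_m$, so these sets cover $\{r\leq t/7\}$ at late times. The energy bound follows from $\int\phi^2r^{-2}\d x\leq4\int|\nabla\phi|^2\d x$.
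\end{proof}

\subsection{Loss of regularity in higher dimensions}
The obstruction here is one of regularity, of the kind discussed in \cite[\S1.5]{Kad}. A rough power creates a singularity on an incoming light cone, and this singularity focuses.

\begin{proof}[Proof of Theorem \ref{B}(3)]
The system \eqref{rough} is triangular, so no new profiles appear after two steps. Translate time so that the data are given at $t=-2$. Let $c=5/4$ and $\ell=x_1-t$, and fix $0\neq\zeta\in C_c^\infty((1,2))$. The functions $\zeta(\ell)$ and $(t^2-r^2)\ell^{-k-1}$ are free waves, the second on $\{\ell>0\}$. By cutting off their data, we obtain $\phi_1,\phi_2$ with smooth compactly supported data and
\[
F_3=\zeta(\ell)^2\ell^{-c(k+1)}|uv|^c\qquad\text{for }-2\leq t\leq1,\ r\leq5.
\]
For $t\leq1$ we have $u\leq-1$ on the support of $F_3$. We give $\phi_3$ zero data and show that $\partial_t\phi_3\notin L^p([0,1]\times\R^n)$. Then $F_4$ is not locally integrable. Multiplying the data by a constant only multiplies $\phi_3$ by a constant, so this proves the theorem.

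For $0<\epsilon<1$, consider the free wave
\[
\Phi_\epsilon=\big(r^2+(\epsilon+it)^2\big)^{-k}=(\epsilon+iu)^{-k}(\epsilon+iv)^{-k}.
\]
Put $w_\epsilon=\chi(t/\epsilon)\partial_t^2\Phi_\epsilon$, where $\chi$ is smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Integration by parts gives
\[
J_\epsilon:=\iint_{t>-2}F_3\,\partial_tw_\epsilon=-\iint_{0<t<\epsilon}\partial_t\phi_3\,\Box w_\epsilon.
\]
We have $|\Box w_1|\lesssim\langle r\rangle^{-n-1}$, so scaling gives $\norm{\Box w_\epsilon}_{L^{p'}}=C\epsilon^{-2-(n+1)/p}$. If $\partial_t\phi_3\in L^p$, then $|J_\epsilon|\lesssim\epsilon^{-2-(n+1)/p}$.

On the other hand, the region $|v|\geq\frac12$ contributes $O(1)$ to the first integral. On the rest of the support of $F_3$ we have $t<0$ and
\[
\partial_tw_\epsilon=C(\epsilon+iu)^{-k}(\epsilon+iv)^{-k-3}+O(|\epsilon+iv|^{-k-2}),\qquad C\neq0.
\]
Substitute $v=\epsilon y$. The factor $(iu)^{-k}$ has constant phase for $u<0$, so dominated convergence gives, with $C'\neq0$,
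\[
\epsilon^{k+2-c}J_\epsilon\longrightarrow C'\int_{\R}|y|^c(1+iy)^{-k-3}\d y=2C'\cos\tfrac{\pi(c+1)}2\,\mathrm B(c+1,k+2-c)\neq0.
\]
Here $\mathrm B$ is the beta function, obtained by rotating the contour on each half-line. The two bounds contradict each other as $\epsilon\to0$, because $k-c\geq\frac14>\frac{n+1}p$.
\end{proof}

\end{document}
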